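\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\HB}{\breve{\mathbb{H}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Stable Lagrange bundles under spatial averaging:\\ a proof by one scalar Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Anikushin's theorem that the nonautonomous Hamiltonian systems attached to the Spatial Averaging Principle have uniformly nonoscillating stable Lagrange bundles. Such a system is an orthogonal sum of planar systems, and all the assertions can be read off from one scalar Riccati equation. The proof works under a weaker hypothesis, whose spectral part is also necessary. Two details of the original statements are corrected along the way.
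\end{abstract}

\tableofcontents

\section{Introduction}

An inertial manifold reduces the long-time dynamics of a dissipative equation to a finite system of ordinary differential equations. The usual constructions need a large gap in the spectrum of the linear part (see the survey of S.~Zelik \cite{Zelik}). The Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell \cite{MPS} works with a small gap, provided that the derivative of the nonlinearity is almost scalar on a wide window of modes around it. For a modern account see A.~Kostianko et al.\ \cite{KLSZ}.

In finite dimensions, nonstationary quadratic regulator problems are governed by the exponential dichotomy and nonoscillation of a linear Hamiltonian system (see R.~Fabbri, R.~Johnson and C.~N\'u\~nez \cite{FJN}; R.~Johnson et al.\ \cite{JONNF}). M.~Anikushin \cite{A} attached a regulator problem to the Spatial Averaging Principle. His main result \cite[Theorems 4.1 and 4.4]{A} is that the corresponding Hamiltonian system has a stable Lagrange bundle and that this bundle is uniformly nonoscillating. The bundle is constructed there by Lyapunov--Perron operators. Its Lagrange property comes from parabolic smoothing and a maximality criterion for isotropic subspaces. Nonoscillation is a separate stage, which involves Fredholm pairs, critical points of the cost functional and a cone inequality. We know of no other proof.

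Here we replace all these steps by a lemma about planar systems. The derivative of the nonlinearity mixes the modes, but it enters the regulator problem only through two constants and a scalar function. Hence the Hamiltonian system does not mix the modes at all. In each mode the stable line is found from a scalar Riccati equation, and two-sided bounds for its slope show that the sum of these lines is the graph of a bounded diagonal operator. Such a graph is both Lagrange and nonoscillating. In particular, the additional inequalities imposed in \cite{A} for nonoscillation are not needed.

The tools are classical. Dichotomies for diagonally dominant systems go back to A.C.~Lazer \cite{Lazer} (see also W.A.~Coppel \cite{Coppel}). Triangularization by a solution of a Riccati equation is standard (see K.W.~Chang \cite{Chang} and, for a recent use in periodic control, S.~Ye, X.~Zeng and C.~Zhang \cite{YZZ}), and our slopes are Weyl functions in the sense of \cite{JONNF}. Regulator problems are often solved mode by mode (see B.~Bamieh, F.~Paganini and M.A.~Dahleh \cite{BPD}). Completion of squares and convex combinations of storage functions belong to the theory of J.C.~Willems \cite{Willems}. Our contribution is the observation that these tools suffice for the problem of \cite{A}. The separate stationary problem of \cite[Section 3]{A}, whose coefficients need not commute, is neither used nor treated here.

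Two details of the statements in \cite{A} are false as printed, so we prove them in corrected form. First, the window of intermediate modes is defined there to end at $\lambda_N+k$, while the estimates use a window ending at $\lambda_{N+1}+k$. We allow any window. This covers the second one in full, and the first one for exactly those parameters for which the assertion is true (see Remark \ref{rem:window}). Second, the strict Lyapunov inequality in \cite[Theorem 4.4]{A} holds for operators arbitrarily close to the one defining the bundle, but for that operator itself only the nonstrict inequality is true (see Remark \ref{rem:strict}).

Section \ref{sec:prelim} contains the planar lemma. In Section \ref{sec:main} we state and prove the main theorem (Section \ref{sec:bundles}), derive the Lyapunov inequality (Section \ref{sec:lyap}) and discuss the hypothesis (Section \ref{sec:sharp}).

\section{Preliminaries}\label{sec:prelim}

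Throughout, $\vartheta$ is a continuous semiflow on a metric space $\cQ$. In a differential equation over $q\in\cQ$, all functions on $\cQ$ are evaluated at $\vartheta^t(q)$, and a dot denotes the derivative in $t\ge0$.

\begin{lemma}\label{lem:planar}
Let $s,\gamma>0$ and let $D\colon\cQ\to\mathbb{R}$ be bounded and continuous with $D\ge s+\gamma$. Then there is a continuous function $m\colon\cQ\to\mathbb{R}$, of class $C^1$ along trajectories, such that
\begin{equation}\label{eq:m}
\dot m=2Dm-s(1+m^2)\qquad\text{and}\qquad \frac{s}{2\sup D}\le m\le\frac{s}{\inf D}<1 .
\end{equation}
Moreover, for any $q\in\cQ$ and any solution of
\begin{equation}\label{eq:normal}
\dot x=-Dx+sy,\qquad \dot y=-sx+Dy,
\end{equation}
the function $w:=y-mx$ satisfies $|w(t)|\ge e^{\gamma t}|w(0)|$. If $w(0)=0$, then $w\equiv0$ and $|y(t)|\le|x(t)|\le e^{-\gamma t}|x(0)|$.
\end{lemma}

\begin{proof}
Put $E_q(t):=\exp\bigl(-2\int_0^tD(\vartheta^\zeta(q))\,d\zeta\bigr)$. On the space $C(\cQ;[0,1])$, which is complete in the supremum metric, define
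\[
(\cT m)(q):=s\int_0^\infty E_q(\zeta)\bigl(1+m(\vartheta^\zeta(q))^2\bigr)\,d\zeta .
\]
The function $\cT m$ is continuous by dominated convergence, and it obeys the bounds in \eqref{eq:m} because $1\le1+m^2\le2$. Since $|m_1^2-m_2^2|\le2|m_1-m_2|$, the map $\cT$ is a contraction with constant $s/\inf D$. Let $m$ be its fixed point. At $\vartheta^t(q)$ the equation $m=\cT m$ reads
\[
E_q(t)\,m(\vartheta^t(q))=s\int_t^\infty E_q(\zeta)\bigl(1+m(\vartheta^\zeta(q))^2\bigr)\,d\zeta ,
\]
and differentiation gives the equation in \eqref{eq:m}. By that equation, \eqref{eq:normal} becomes
\[
\dot w=(D-sm)w,\qquad \dot x=-(D-sm)x+sw .
\]
As $D-sm\ge\gamma$ and $0<m<1$, the remaining assertions follow.
\end{proof}

\section{Nonoscillation under spatial averaging}\label{sec:main}

We work in the setting of \cite[Section 4]{A}. Let $\HH$ be a real Hilbert space with an orthonormal basis $e_1,e_2,\dots$, and let $A_0$ be the self-adjoint operator with $A_0e_j=\lambda_je_j$, where $0<\lambda_1\le\lambda_2\le\dots$ and $\lambda_j\to\infty$. We write $v_j:=\langle v,e_j\rangle$. Fix $\Lambda,\delta>0$ and $N\ge1$ with $\lambda_N<\lambda_{N+1}$, and put
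\[
\alpha:=\frac{\lambda_{N+1}+\lambda_N}{2},\qquad
\mu:=\frac{\lambda_{N+1}-\lambda_N}{2},\qquad
\tau:=\frac{\mu^2}{4\Lambda^2},\qquad
S:=\sqrt{\Lambda^2+\frac{4\Lambda^4}{\mu^2}} .
\]
Let $I$ be a finite set of indices, the \emph{window} of intermediate modes. Let $\cI$ be the orthogonal projector onto the span of $\{e_j\}_{j\in I}$, and let $\cI^\perp:=\operatorname{Id}-\cI$. Finally, let $a\colon\cQ\to\mathbb{R}$ be continuous with $|a|\le\Lambda+\delta$.

The regulator problem consists of the system
\begin{equation}\label{eq:control}
\dot v=(\alpha-A_0-a)v+\xi_I+\xi_c
\end{equation}
with control $\xi=(\xi_I,\xi_c)\in\HH\times\HH$, and the quadratic form
\begin{equation}\label{eq:form}
\begin{split}
\cF_q(v,\xi):={}&|\cI\xi_I-a(q)\cI v|^2-\delta^2|\cI v|^2
+\tau\bigl(|\cI^\perp\xi_I|^2-\Lambda^2|\cI v|^2\bigr)\\
&+|\xi_c|^2-\Lambda^2|\cI^\perp v|^2 .
\end{split}
\end{equation}
Its Hamiltonian system (see \cite[(4.16)]{A}) is
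\begin{equation}\label{eq:ham}
\begin{split}
\dot v&=(\alpha-A_0-a\cI^\perp)v+\bigl(2\cI+(1+\tau^{-1})\cI^\perp\bigr)\eta,\\
\dot\eta&=-\bigl((\delta^2+\mu^2/4)\cI+\Lambda^2\cI^\perp\bigr)v-(\alpha-A_0-a\cI^\perp)\eta .
\end{split}
\end{equation}
Our only hypothesis is
\begin{equation}\label{eq:hyp}
\delta<\frac{\mu}{2}\qquad\text{and}\qquad
\rho:=\min_{j\notin I}|\lambda_j-\alpha|>\Lambda+\delta+S .
\end{equation}

\begin{remark}\label{rem:implies}
In \cite[Theorem 4.1]{A} it is assumed that, for a positive integer $k$,
\begin{equation}\label{eq:A1}
\delta\le\mu/\sqrt5\qquad\text{and}\qquad k^2-2\Lambda k-4\Lambda^4/\mu^2\ge0 .
\end{equation}
The window enters there through the bound $\rho\ge\mu+k$ (see \cite[(4.17)]{A}), which holds for $I=\{j:\lambda_N-k\le\lambda_j\le\lambda_{N+1}+k\}$. These assumptions imply \eqref{eq:hyp}, because the second inequality in \eqref{eq:A1} says that $k\ge\Lambda+S$. For nonoscillation, \cite[Theorem 4.4]{A} requires in addition that
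\begin{equation}\label{eq:A2}
\delta<\mu/2\qquad\text{and}\qquad k\ge\Lambda+5\Lambda^2/\mu .
\end{equation}
\end{remark}

\subsection{Stable Lagrange bundles and nonoscillation}\label{sec:bundles}

For $\beta\ge0$, let $\HH_\beta$ be the domain of $A_0^\beta$ with the norm $|v|_\beta^2=\sum_j\lambda_j^{2\beta}v_j^2$, and let $\HB_\beta:=\HH_\beta\times\HH_\beta$. A subspace $\LL\subset\HB_\beta$ is \emph{Lagrange} if $J\LL=\LL^\perp$, where $J(v,\eta):=(-\eta,v)$. Let $\HB^s_\beta$ be the closed span of the vectors $(0,e_j)$ with $j\le N$ and $(e_j,0)$ with $j>N$, and let $\HB^u_\beta$ be its orthogonal complement.

Solutions of \eqref{eq:ham} are understood in the mild sense: they are continuous and satisfy the variation of constants formulas for the semigroup generated by $\alpha-A_0$, forward in time for $v$ and backward for $\eta$. Such a formula holds if and only if it holds in each coordinate. So the solutions in $\HB_\beta$ are exactly the continuous functions $z=(v,\eta)\colon[0,\infty)\to\HB_\beta$ such that
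\begin{equation}\label{eq:modes}
\dot v_j=d_jv_j+b_j\eta_j,\qquad \dot\eta_j=-c_jv_j-d_j\eta_j\qquad\text{for all }j,
\end{equation}
where
\[
(d_j,\;b_j,\;c_j):=
\begin{cases}
(\alpha-\lambda_j,\;\;2,\;\;\delta^2+\mu^2/4)&\text{for }j\in I,\\
(\alpha-\lambda_j-a,\;\;1+\tau^{-1},\;\;\Lambda^2)&\text{for }j\notin I .
\end{cases}
\]
Put $D_j:=|d_j|$, $s_j:=\sqrt{b_jc_j}$ and $r_j:=\sqrt{c_j/b_j}$. For $j\in I$ we have $D_j\ge\mu$ and $s_j^2=2\delta^2+\mu^2/2$. For $j\notin I$ we have $D_j\ge\rho-\Lambda-\delta$ and $s_j=S$. Hence \eqref{eq:hyp} gives $\gamma>0$ such that, on all of $\cQ$,
\begin{equation}\label{eq:dom}
D_j\ge s_j+\gamma\ \text{ for all }j,\qquad d_j>0\ \text{ for }j\le N,\qquad d_j<0\ \text{ for }j>N .
\end{equation}
The numbers $r_j$ take at most two values, so $\kappa:=\max_j\max\{r_j,r_j^{-1}\}$ is finite.

Let $\LL^+_{b,\beta}(q)$ be the set of initial values of bounded solutions in $\HB_\beta$ over $q$. Let $\LL^+_{\varepsilon,\beta}(q)$ be the set of initial values of solutions with $e^{\varepsilon t}z(t)\in L_2(0,\infty;\HB_\beta)$. \emph{Uniform nonoscillation} of the bundle $\LL^+_{b,0}$ means that its fibres are graphs over $\HH\times\{0\}$ of uniformly bounded self-adjoint operators.

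\begin{theorem}\label{th:main}
Assume \eqref{eq:hyp}. Then there are operators $P(q)$, given by $P(q)e_j=p_j(q)e_j$ with $p_j>0$ for $j\le N$ and $p_j<0$ for $j>N$, such that the following holds for all $q\in\cQ$ and $\beta\ge0$.
\begin{enumerate}
\item[1)] $P(q)$ is self-adjoint in $\HH_\beta$, has norm at most $\max\{\kappa,2(\alpha+\Lambda+\delta)\}$, and is continuous in $q$ in the operator norm.
\item[2)] For $|\varepsilon|<\gamma$ we have
\begin{equation}\label{eq:graph}
\LL^+_{b,\beta}(q)=\LL^+_{\varepsilon,\beta}(q)=\{(v,-P(q)v):v\in\HH_\beta\},
\end{equation}
and this subspace is Lagrange. In particular, the bundle is uniformly nonoscillating.
\item[3)] The solution through $z_0\in\LL^+_{b,\beta}(q)$ is unique, and for $t\ge0$ it satisfies
\[
z(t)\in\LL^+_{b,\beta}(\vartheta^t(q))\qquad\text{and}\qquad |z(t)|_\beta\le\sqrt2\,\kappa\,e^{-\gamma t}|z_0|_\beta .
\]
\item[4)] $\LL^+_{b,\beta}(q)$ is the graph of an operator $M^+_\beta(q)\colon\HB^s_\beta\to\HB^u_\beta$ which has norm at most $\kappa$ and is continuous in $q$ in the operator norm.
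\end{enumerate}
\end{theorem}

\begin{proof}
Since $r_jb_j=c_j/r_j=s_j$, the substitution
\begin{equation}\label{eq:subst}
(x,y):=(\eta_j,-r_jv_j)\ \text{ for }j\le N,\qquad (x,y):=(r_jv_j,\eta_j)\ \text{ for }j>N
\end{equation}
turns \eqref{eq:modes} into \eqref{eq:normal} with $D=D_j$ and $s=s_j$. By \eqref{eq:dom}, Lemma \ref{lem:planar} applies and gives a function $m_j$. The line $y=m_jx$ is the line $\eta_j=-p_jv_j$, where
\begin{equation}\label{eq:p}
p_j:=r_j/m_j\ \text{ for }j\le N,\qquad p_j:=-r_jm_j\ \text{ for }j>N .
\end{equation}
The bounds in \eqref{eq:m} become
\begin{equation}\label{eq:pbounds}
\begin{aligned}
&\kappa^{-1}\le p_j\le 2b_j^{-1}\sup D_j\le2(\alpha+\Lambda+\delta)&&\text{for }j\le N,\\
&0<-p_j\le\min\{\kappa,\;c_j/\inf D_j\}&&\text{for }j>N .
\end{aligned}
\end{equation}
As $\inf D_j\to\infty$, we have $\sup|p_j|\to0$. Thus $P(q)$ is the norm limit, uniformly in $q$, of its finite truncations, and these are continuous in $q$. This proves 1).

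Let $z_0$ lie in the graph on the right of \eqref{eq:graph}, and solve each planar system \eqref{eq:modes} with the corresponding initial value. The substitution \eqref{eq:subst} has singular values $1$ and $r_j$, so Lemma \ref{lem:planar} gives
\[
\eta_j(t)=-p_j(\vartheta^t(q))v_j(t),\qquad
v_j(t)^2+\eta_j(t)^2\le2\kappa^2e^{-2\gamma t}\bigl(v_j(0)^2+\eta_j(0)^2\bigr).
\]
Multiply the inequality by $\lambda_j^{2\beta}$ and sum over $j$. We see that $\sum_j(v_j(t)e_j,\eta_j(t)e_j)$ converges in $\HB_\beta$, uniformly in $t$, to a solution which stays in the graphs and obeys the estimate in 3). It is unique because its coordinates are. If $z_0$ is not in the graph, then $w(0)\ne0$ in some mode. By the lemma, any solution through $z_0$ then has norm at least a positive multiple of $e^{\gamma t}$. This proves \eqref{eq:graph} and 3).

The orthogonal complement of the graph consists of the vectors $(P(q)\eta,\eta)=J(\eta,-P(q)\eta)$ with $\eta\in\HH_\beta$, so the graph is Lagrange. Finally, 4) holds for the operator
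\[
(0,e_j)\mapsto(-p_j(q)^{-1}e_j,0)\ \text{ for }j\le N,\qquad
(e_j,0)\mapsto(0,-p_j(q)e_j)\ \text{ for }j>N .
\]
Its norm is at most $\kappa$ by \eqref{eq:pbounds}, and it is continuous in $q$ for the same reason as $P(q)$.
\end{proof}

\subsection{Lyapunov functionals}\label{sec:lyap}

Put $\sigma_j:=1$ for $j\le N$ and $\sigma_j:=-1$ for $j>N$. For $h\in[0,1]$ define
\[
V^h_q(v):=(1-h)\langle v,P(q)v\rangle+h\sum_j\sigma_jr_jv_j^2 .
\]
By Theorem \ref{th:main}, this form is positive on nonzero vectors from the span of $e_1,\dots,e_N$ and negative on nonzero vectors orthogonal to that span. Its operator tends to $P(q)$ in norm as $h\to0$, uniformly in $q$.

\begin{theorem}\label{th:lyap}
Assume \eqref{eq:hyp}. Then there is $\delta_0>0$ such that
\begin{equation}\label{eq:lyap}
V^h_{\vartheta^T(q)}(v(T))-V^h_q(v(0))+\int_0^T\cF_{\vartheta^t(q)}(v,\xi)\,dt
\ge h\delta_0\int_0^T\bigl(|v|^2+|\xi|^2\bigr)\,dt
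\end{equation}
for all $h\in[0,1]$, $q\in\cQ$, $T>0$ and all mild solutions of \eqref{eq:control} with $\xi\in L_2(0,T;\HH\times\HH)$.
\end{theorem}

\begin{proof}
Put $(u_j,\tau_j):=(\xi_{I,j}-av_j,1)$ for $j\in I$ and $(u_j,\tau_j):=(\xi_{I,j},\tau)$ for $j\notin I$. Then $b_j=1+\tau_j^{-1}$, and \eqref{eq:control} and \eqref{eq:form} read
\[
\dot v_j=d_jv_j+u_j+\xi_{c,j},\qquad \cF=\sum_jf_j,\quad\text{where } f_j:=\tau_ju_j^2+\xi_{c,j}^2-c_jv_j^2 .
\]
For a $C^1$ function $p(t)$ put $\cR_j[p]:=\dot p+2d_jp-b_jp^2-c_j$. Completing squares gives, for almost all $t$,
\begin{equation}\label{eq:squares}
\frac{d}{dt}(pv_j^2)+f_j=\cR_j[p]\,v_j^2+\tau_j\bigl(u_j+\tau_j^{-1}pv_j\bigr)^2+(\xi_{c,j}+pv_j)^2 .
\end{equation}
By \eqref{eq:m} and \eqref{eq:p} we have $\cR_j[p_j]=0$, while $\cR_j[\sigma_jr_j]=2r_j(D_j-s_j)\ge2\gamma/\kappa$. Since $\cR_j$ is concave, the function $p:=(1-h)p_j+h\sigma_jr_j$ satisfies $\cR_j[p]\ge2h\gamma/\kappa$.

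The numbers $v_j$, $\xi_{I,j}$, $\xi_{c,j}$ are linear combinations of the three quantities squared on the right of \eqref{eq:squares}, with coefficients bounded uniformly in $j$, $q$ and $h$. So that side is at least $h\delta_0(v_j^2+\xi_{I,j}^2+\xi_{c,j}^2)$ for a fixed $\delta_0>0$. Integrating over $[0,T]$ and summing over $j$, we obtain \eqref{eq:lyap}.
\end{proof}

\begin{remark}\label{rem:strict}
In \cite[Theorem 4.4]{A} the inequality is printed for $V^0_q$ with a positive constant on the right. This cannot hold. Take a nonzero bounded solution $(v,\eta)$ of \eqref{eq:ham} and the control given by $u_j=\eta_j/\tau_j$ and $\xi_c=\eta$. Then $v$ solves \eqref{eq:control} and \eqref{eq:squares} vanishes for $p=p_j$, so the left side of \eqref{eq:lyap} is zero for $h=0$. Strictness therefore requires a perturbation of $P(q)$, as in the stationary case \cite[Theorem 3.2]{A}.
\end{remark}

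\begin{remark}
The uniform bound in \cite[Theorem 4.4]{A} is written as $\|P(q)\|\le\delta_V^{-1}$. Here $\delta_V>0$ is an unspecified constant for which the strict inequality holds with the form $\frac{\mu}{2}\sum_j\sigma_jv_j^2$ in place of $V_q^h$. This also follows from \eqref{eq:squares}. Indeed, under \eqref{eq:A2} and $\rho\ge\mu+k$ we have
\[
\cR_j[\sigma_j\mu/2]=\mu D_j-b_j\mu^2/4-c_j\ge\mu^2/4-\delta^2>0\qquad\text{for all }j .
\]
So such a $\delta_V$ exists, and by item 1) of Theorem \ref{th:main} it can be decreased until $\sup_q\|P(q)\|\le\delta_V^{-1}$.
\end{remark}

\subsection{Sharpness of the spectral condition}\label{sec:sharp}

This subsection is not used in the proofs above.

\begin{proposition}\label{prop:sharp}
If $\rho\le\Lambda+\delta+S$, then for some constant $a$ with $|a|\le\Lambda+\delta$ the system \eqref{eq:ham} has a bounded solution which does not tend to zero.
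\end{proposition}

\begin{proof}
Take $j\notin I$ with $|\lambda_j-\alpha|=\rho$ and choose $a$ so that $|d_j|\le S$. The matrix of \eqref{eq:modes} then has eigenvalues $\pm i(S^2-d_j^2)^{1/2}$, so there is a nonzero periodic or constant solution.
\end{proof}

\begin{remark}\label{rem:window}
Consider the window $I=\{j:|\lambda_j-\lambda_N|\le k\}$ printed in \cite[(4.1)]{A}. In general it gives only $\rho\ge\max\{\mu,k-\mu\}$, and the difference from $\mu+k$ matters. Take
\[
N=1,\quad(\lambda_1,\lambda_2,\lambda_3)=(1,25,38),\quad\Lambda=8,\quad\delta=4,\quad k=36 .
\]
Then $\mu=12$ and $S=40/3$, and both \eqref{eq:A1} and \eqref{eq:A2} hold. However, $3\notin I$ and $\rho=25<\Lambda+\delta+S$, so exponential decay fails for $a\equiv-12$. For any window, Theorem \ref{th:main} and Proposition \ref{prop:sharp} show that under \eqref{eq:A1} the conclusion of \cite[Theorem 4.1]{A} holds for all admissible $a$ if and only if \eqref{eq:hyp} holds.
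\end{remark}

\begin{remark}
The spatial averaging conditions of \cite{KLSZ}, in the form quoted in \cite[Remark 4.3]{A}, are $\delta<\mu/4$ and $k/2\ge2\Lambda+16\Lambda^2/\mu$. They imply \eqref{eq:hyp} even for the printed window. Indeed, $\rho\ge\max\{\mu,k/2\}$, and $S\le\Lambda+2\Lambda^2/\mu$ gives
\[
\Lambda+\delta+S<2\Lambda+2\Lambda^2/\mu+\mu/4 .
\]
The right side is less than $\mu$ if $\mu\ge4\Lambda$, and it is at most $2\Lambda+6\Lambda^2/\mu<k/2$ if $\mu\le4\Lambda$.
\end{remark}

\end{document}
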